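\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\com}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that $C_q$ and $R_q$ embed into\\
noncommutative $L_p$-spaces, $1\le p<q\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that every quotient of a subspace of
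$C_p\op_pR_p$ ($1\le p<2$), and in particular $C_q$ and $R_q$ ($p<q\le2$),
embeds completely isomorphically into some $L_p(M)$. One argument covers all
$p$ and gives a hyperfinite type III factor $M$ and the constant $3$. Its main
step is a Khintchine inequality for tensor products of $2\times2$ matrices,
derived from H\"older's inequality, a fourth moment and Brouwer's fixed point
theorem. A comparison of singular values then shows that no semifinite algebra
will do for $C_q$ or $R_q$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Junge \cite{ju-OH} discovered that the operator Hilbert space $OH$ embeds
completely isomorphically into a noncommutative $L_1$-space, and later that the
algebra can be taken hyperfinite \cite{ju-AW}. After a simplification by Pisier
\cite{pis-Rp}, Xu \cite{xu} extended the result to $1\le p<2$. He proved that
every quotient of a subspace of $H_p^c\op_pK_p^r$ embeds, with a universal
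constant, into $L_p(M)$ for a QWEP algebra $M$. For $p>1$ he also obtained a
hyperfinite $M$, with a constant depending on $p$. He deduced that $C_q$ and
$R_q$, $p<q\le2$, embed into the $L_p$-space of a QWEP type III factor, and he
showed that they do not embed into a semifinite $L_p$-space.

The hard part of these embeddings is the lower bound in a weighted Khintchine
inequality. In \cite{xu} the free version is imported from \cite{xu-gro}, and
the Fermionic version is derived from the noncommutative Burkholder inequality
(see also \cite[Remark~3.6]{jx}). The simplest earlier treatment that we know is
that of Haagerup and Musat \cite{hm}. It concerns $p=1$ and proves the dual
statement by truncation and iteration. For traces, Pisier \cite{pis-kh} passes
from a Khintchine inequality at one exponent to those at smaller exponents,
using Schur multipliers and complex interpolation. Constants which stay bounded
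as $p\to1$ are obtained for independent copies by Junge and Parcet \cite{jp},
through a comparison with free copies.

\medskip

In this note we prove all the results of \cite{xu} stated above, treating every
$1\le p<2$ at once. The algebra is always a hyperfinite type III factor and the
constant is $3$ (Theorems~\ref{embed qs} and~\ref{embed Cq}). We assume no
Khintchine, martingale or Grothendieck inequality. Nor do we use free
probability, duality, or any interpolation beyond what enters the basic
properties of the operator spaces $S_p^n[E]$.

The idea is as follows. To bound the norm of $X\in L_p$ from below, we take two
densities $\wh A,\wh B$ and solve the linear equation
\[
 \wh A\,Y+Y\wh B=\wh A^{1/p'}X+X\wh B^{1/p'}.
\]
By H\"older's inequality the $L_1$-norm of the right side is at most
$2\|X\|_p$. The $L_1$-norm of the left side dominates a first moment of $|Y|$.
The corresponding second moment dominates the square of the norm that we want to
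estimate. Brouwer's theorem provides densities for which the fourth moment is at
most about twice the square of the second, and then the first moment controls
the second. Everything takes place in finite dimensions.

Several ingredients are borrowed. The description of a space by one operator
$0\le P\le1$ and the fourth moment estimate appear, for $p=1$, in \cite{hm}; the
same operator starts the graph decomposition in \cite{xu}. Factorizations of the
form $x_k=au_k+u_kb$ go back to Lust-Piquard \cite{lp}, and are central in
\cite{pis-kh,pr} and in the work of Cadilhac \cite{cad}, who obtains them from
optimal decompositions in $L_1$. Representing $OH$ by the Pusz--Woronowicz
integral is Junge's idea \cite{ju-OH}, and section~3 carries it over to $C_q$.
What we add is the equation above together with the choice of the densities by a
fixed point.

Finally, the semifinite case was excluded by Pisier \cite{pis-III} for $p=1$ and
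by Xu \cite{xu} in general. Both proofs rest on a little Grothendieck theorem
for completely bounded maps. We replace it by two test matrices and the
monotonicity of singular values (Theorem~\ref{semifinite}).

\section{Preliminaries}

Throughout, $1\le p<2$, $1/p+1/p'=1$ and
\[
 \g=\frac1p-\frac12>0,\qquad\text{so that}\qquad 2\g+\frac2{p'}=1.
\]
The zeroth power of a nonnegative number or matrix is $1$. We write $\Tr$ for
the unnormalized trace and $\|\ \|_s$ for the Schatten norms. H\"older's
inequality is attained: if $1/s=1/s_1+1/s_2$, polar decomposition factors any
finite rank operator as $a=a_1a_2$ with $\|a\|_s=\|a_1\|_{s_1}\|a_2\|_{s_2}$.

Haagerup's spaces $L_p(M)$ carry their natural operator space structure. We need
the following standard facts on the vector-valued Schatten classes, for
operator spaces $E,F$ and $1\le s<\infty$; see \cite{pis-ast}, in particular
Theorem~1.5 and Lemma~1.7, and \cite{pis-intro}.
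\begin{enumerate}[(a)]
\item $\|x\|_{S_s^n[E]}=\inf\{\|a\|_{2s}\|y\|_{M_n(E)}\|b\|_{2s}:
 x=ayb,\ a,b\in M_n\}$.
\item $\|J\|_{cb}=\sup_n\|{\rm id}\ot J:S_s^n[E]\to S_s^n[F]\|$ for any linear
 map $J:E\to F$.
\item $S_s^n[\,\cdot\,]$ respects subspaces, quotients and $\ell_s$-sums
 isometrically, and $S_s^n[L_s(M)]=L_s(M_n\ot M)$.
\end{enumerate}
By a quotient of a subspace of $E$ we mean $E_1/E_0$ with closed subspaces
$E_0\subset E_1\subset E$. It is completely isometric to a subspace of $E/E_0$,
and every closed subspace of $E/E_0$ arises in this way.

For Hilbert spaces $H$ and $K$, the column and row spaces are
$H_s^c=S_s(\com,H)$ and $K_s^r=S_s(\bar K,\com)$. For $H=K=\ell_2$ they are
$C_s$ and $R_s$. Thus the norm of $u\in S_s^n[H_s^c]$ is its Schatten $s$-norm
as an operator $\com^n\to\com^n\ot H$, and the norm of $v\in S_s^n[K_s^r]$ is
its Schatten $s$-norm as an operator $\com^n\ot\bar K\to\com^n$. In both
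pictures the Hilbert--Schmidt norm of a matrix $(x_{ij})$ of vectors is
$\|x\|_2=(\sum_{i,j}\|x_{ij}\|^2)^{1/2}$.

Let $\D_n$ be the set of all $D=A\op B\in M_n\op M_n$ with $A,B$ positive
definite and $\Tr A+\Tr B=1$. Once $D$ is given, $a_i$ and $b_j$ denote the
eigenvalues of $A$ and $B$, and the entries of a matrix $x$ are taken in an
orthonormal eigenbasis of $A$ on the left and of $B$ on the right. Hence
$(A^sxB^t)_{ij}=a_i^sb_j^t\,x_{ij}$.

\section{The norm of a quotient}

Let $Z$ be a quotient of $H_p^c\op_pK_p^r$. As a quotient of $H\op_2K$, it is
also a Hilbert space. Write the quotient map as $(h,k)\mapsto Th+Sk$ and put
$P=SS^*$. This map is a coisometry, so $TT^*=1-P$ and $0\le P\le1$.

\begin{prop}\label{quotient}
For $x\in M_n\ot Z$,
\[
 \|x\|_{S_p^n[Z]}^2=\inf_{D\in\D_n}\sum_{i,j}
 \big\la x_{ij},\,\big(a_i^{2\g}P+b_j^{2\g}(1-P)\big)^{-1}x_{ij}\big\ra .
\]
\end{prop}

\pf For $u\in S_p^n[H_p^c]$ and $v\in S_p^n[K_p^r]$ we have
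\[
 \big(\|u\|_p^p+\|v\|_p^p\big)^{2/p}
 =\inf_{D\in\D_n}\big(\|uB^{-\g}\|_2^2+\|A^{-\g}v\|_2^2\big).
\]
Indeed, $\|u\|_p\le(\Tr B)^\g\|uB^{-\g}\|_2$ and
$\|v\|_p\le(\Tr A)^\g\|A^{-\g}v\|_2$, so the scalar H\"older inequality gives
$\le$. Conversely, take $A=c^{-1}(vv^*+\e)^{p/2}$ and
$B=c^{-1}(u^*u+\e)^{p/2}$, where $c$ normalizes the trace. The expression on the
right is then at most $c^{1+2\g}=c^{2/p}$, and $c\to\|u\|_p^p+\|v\|_p^p$ as
$\e\to0$.

By (c), it follows that $\|x\|^2_{S_p^n[Z]}$ is the infimum of
$\sum_{i,j}(\|u'_{ij}\|^2+\|v'_{ij}\|^2)$ over all $D$ and all solutions of
$x_{ij}=b_j^\g\,Tu'_{ij}+a_i^\g\,Sv'_{ij}$. For fixed $D$ we minimize entry by
entry, using that a bounded surjection $W$ between Hilbert spaces satisfies
$\min\{\|w\|^2:Ww=z\}=\la z,(WW^*)^{-1}z\ra$.\cqd

Given numbers $\mu_k,\nu_k\ge0$ with $\mu_k+\nu_k=1$ and a finite family
$x=(x_k)$ in $M_n$, set
\begin{equation}\label{triple}
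 Q_D(x)=\sum_k\sum_{i,j}
 \frac{|(x_k)_{ij}|^2}{(\mu_ka_i)^{2\g}+(\nu_kb_j)^{2\g}},
 \qquad |||x|||=\inf_{D\in\D_n}Q_D(x)^{1/2}.
\end{equation}

\begin{cor}\label{diagonal}
For every $\lambda>1$ there are an orthogonal basis $(z_k)_{k\in\Lambda}$ of $Z$
and weights $(\mu_k,\nu_k)_{k\in\Lambda}$ as above such that, for all $n$ and
all finite families $x=(x_k)$ in $M_n$,
\[
 |||x|||\le\Big\|\sum_kx_k\ot z_k\Big\|_{S_p^n[Z]}\le\sqrt\lambda\;|||x|||.
\]
\end{cor}

\pf Let $\phi(t)$ be $t$ rounded up to an integer power of $\lambda$, with
$\phi(0)=0$. Then $t\le\phi(t)\le\lambda t$. Hence replacing $P$ and $1-P$ by
$\phi(P)$ and $\phi(1-P)$ in Proposition~\ref{quotient} divides each term by a
factor between $1$ and $\lambda$. Since $(\phi(t),\phi(1-t))$ takes countably
many values, $\phi(P)$ and $\phi(1-P)$ have a common orthonormal eigenbasis
$(z_k')$. The two eigenvalues at $z_k'$ are not both zero, so they can be
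written $c_k^2\mu_k^{2\g}$ and $c_k^2\nu_k^{2\g}$ with $c_k>0$ and
$\mu_k+\nu_k=1$. Take $z_k=c_kz_k'$.\cqd

\section{$C_q$ inside a quotient of $C_p\op_pR_p$}

Let $p<q\le2$ and
\[
 \alpha=\frac1{2p}-\frac1{2q},\qquad \beta=\frac1{2p}+\frac1{2q}-\frac12 .
\]
Then $\alpha,\beta>0$ and $\alpha+\beta=\g$. The next formula is a dual form of
\cite[Lemma~3.2]{xu}. In this form it follows directly from (a).

\begin{lem}\label{Cq norm}
For $x\in M_n\ot\ell_2$,
\[
 \|x\|_{S_p^n[C_q]}=\inf\big\{\|a\|_{1/\alpha}\|y\|_2\|b\|_{1/\beta}:\
 x=ayb,\ a,b\in M_n\big\}.
\]
The same holds for $R_q$ with $\alpha$ and $\beta$ exchanged.
\end{lem}

\pf Apply (a) with $s=p$ and with $s=q$. Since $1/(2p)=\alpha+1/(2q)$ and
H\"older's inequality is attained, we get
\[
 \|x\|_{S_p^n[C_q]}=\inf\big\{\|a\|_{1/\alpha}\|z\|_{S_q^n[C_q]}
 \|b'\|_{1/\alpha}:\ x=azb'\big\}.
\]
The norm of $z$ is a Schatten $q$-norm and $1/q=1/2+(\beta-\alpha)$, so it
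equals $\inf\{\|y\|_2\|c\|_{1/(\beta-\alpha)}:z=yc,\ c\in M_n\}$. Put $b=cb'$
and use the attained H\"older inequality once more. For $R_q$ the factor $c$
appears on the left.\cqd

\begin{thm}\label{Cq qs}
For $1\le p<q\le2$, each of $C_q$ and $R_q$ is completely isometric to a
subspace of a quotient of $C_p\op_pR_p$.
\end{thm}

\pf Take $H=K=Z=L_2((0,1);\ell_2)$ and the quotient map
$(h,k)\mapsto\sqrt{1-t}\,h+\sqrt t\,k$. Then $P$ is multiplication by $t$. Let
$\theta=\alpha/\g$ and $w(t)^2=t^{\theta-1}(1-t)^{-\theta}$, so that
$w\in L_2(0,1)$. For $a,b>0$, the substitution $s=ta/((1-t)b)$ gives
\[
 \int_0^1\frac{w(t)^2\,dt}{ta+(1-t)b}
 =a^{-\theta}b^{\theta-1}\int_0^\infty\frac{s^{\theta-1}\,ds}{1+s}
 =\frac{\pi}{\sin\pi\theta}\,a^{-\theta}b^{\theta-1}.
\]
So, by Proposition~\ref{quotient}, every $x\in M_n\ot\ell_2$ satisfies
\[
 \|wx\|_{S_p^n[Z]}^2
 =\frac{\pi}{\sin\pi\theta}\inf_{D\in\D_n}\|A^{-\alpha}xB^{-\beta}\|_2^2
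 =\kappa^2\inf_{\Tr A=\Tr B=1}\|A^{-\alpha}xB^{-\beta}\|_2^2,
\]
where
$\kappa^2=\frac{\pi}{\sin\pi\theta}\min_{0<s<1}s^{-2\alpha}(1-s)^{-2\beta}$.
In Lemma~\ref{Cq norm} we may take $a$ and $b$ positive definite, by polar
decomposition and perturbation, and of norm one. Thus the last infimum is
$\|x\|_{S_p^n[C_q]}^2$. By (b), $e\mapsto\kappa^{-1}we$ is a complete isometry
from $C_q$ into $Z$. For $R_q$ take $\theta=\beta/\g$.\cqd

\section{A Khintchine inequality}

Fix weights $(\mu_k,\nu_k)_{1\le k\le m}$ as in (\ref{triple}). Let
$\rho_k={\rm diag}(\mu_k,\nu_k)$ and $\rho=\rho_1\ot\cdots\ot\rho_m$. For
$s\ge0$ put
\[
 g_k(s)=\rho_1^s\ot\cdots\ot\rho_{k-1}^s\ot e_{12}\ot
 \rho_{k+1}^s\ot\cdots\ot\rho_m^s\in M_{2^m},\qquad g_k=g_k(0).
\]
The $g_k(1/2)$ are orthonormal in the Hilbert--Schmidt norm. For a family
$x=(x_k)$ in $M_n$ and $D=A\op B\in\D_n$, write
\[
 x(s)=\sum_kx_k\ot g_k(s),\qquad \wh A=A\ot\rho,\qquad \wh B=B\ot\rho .
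\]
Since $\rho_k^te_{12}=\mu_k^te_{12}$ and $e_{12}\rho_k^t=\nu_k^te_{12}$, we have
for $s,t\ge0$
\begin{equation}\label{shift}
 \wh A^{\,t}x(s)=\sum_k(\mu_kA)^tx_k\ot g_k(s+t),\qquad
 x(s)\wh B^{\,t}=\sum_kx_k(\nu_kB)^t\ot g_k(s+t).
\end{equation}

\begin{thm}\label{khintchine}
For all $n$ and all $x=(x_k)_{k\le m}$ in $M_n$,
\[
 2^{-1/p'}\,\|x(1/p)\|_p\le|||x|||\le2^{1/2+1/p}\,\|x(1/p)\|_p .
\]
\end{thm}

We need two lemmas. For a family $y=(y_k)$ in $M_n$ let
\[
 G(y)=G_1\op G_2,\qquad G_1=\sum_k\mu_k\,y_ky_k^*,\qquad
 G_2=\sum_k\nu_k\,y_k^*y_k .
\]

\begin{lem}\label{moments}
Let $Y=y(0)$. For every $D\in\D_n$,
\[
 \big(\Tr(D\,G(y))\big)^2\le2\,\|G(y)\|_\infty\,\|\wh AY+Y\wh B\|_1^2 .
\]
\end{lem}

\pf By the spectral theorem, the numbers
$m_s=\Tr(\wh A\,|Y^*|^s)+\Tr(\wh B\,|Y|^s)$ are the moments of a positive
measure on $[0,\infty)$. Hence $m_2^3\le m_1^2\,m_4$. If $Y=U|Y|$ is the polar
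decomposition, then $YU^*=|Y^*|$ and $U^*Y=|Y|$, so
\[
 m_1=\Tr\big(U^*(\wh AY+Y\wh B)\big)\le\|\wh AY+Y\wh B\|_1 .
\]
Next, we have
\[
 \Tr(\rho\,g_ig_j^*)=\mu_i\delta_{ij},\qquad
 \Tr(\rho\,g_ig_j^*g_kg_l^*)
 =\mu_i\mu_k\,\delta_{ij}\delta_{kl}+\mu_i\nu_j\,\delta_{il}\delta_{jk}.
\]
Indeed, these traces vanish unless each index occurs as often with a star as
without. Different indices act on different tensor factors, and when all four
are equal the value is $\mu_i=\mu_i^2+\mu_i\nu_i$. With
$\E={\rm id}\ot\Tr(\rho\,\cdot)$ we obtain
\[
 \E(|Y^*|^2)=G_1,\qquad
 \E(|Y^*|^4)=G_1^2+\sum_i\mu_i\,y_iG_2y_i^*\le2\|G(y)\|_\infty\,G_1 .
\]
Symmetrically, $\E(|Y|^2)=G_2$ and $\E(|Y|^4)\le2\|G(y)\|_\infty G_2$. Therefore
$m_2=\Tr(D\,G(y))$ and $m_4\le2\|G(y)\|_\infty m_2$. Substituting into
$m_2^3\le m_1^2m_4$ proves the lemma.\cqd

The second lemma is an instance of the Hartman--Stampacchia variational
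inequality \cite{hs}. We include the usual proof.

\begin{lem}\label{fixed}
Let $\Gamma$ be a continuous map from $\D_n$ to the positive cone of
$M_n\op M_n$, and let $0<\e<1$. Then some $D\in\D_n$ satisfies
$\Tr(D\,\Gamma(D))\ge(1-\e)\|\Gamma(D)\|_\infty$.
\end{lem}

\pf The set $\mathcal K=\{D\in\D_n:D\ge\e/(2n)\}$ is compact and convex. Let
$\Pi$ be the nearest point projection onto $\mathcal K$ in the Euclidean space
of self-adjoint elements of $M_n\op M_n$. By Brouwer's theorem, some
$D\in\mathcal K$ satisfies $D=\Pi(D+\Gamma(D))$. This means that
$\Tr(D'\,\Gamma(D))\le\Tr(D\,\Gamma(D))$ for all $D'\in\mathcal K$. Take
$D'=\e/(2n)+(1-\e)e$, where $e\in M_n\op M_n$ is a rank one projection with
$\Tr(e\,\Gamma(D))=\|\Gamma(D)\|_\infty$.\cqd

\noindent{\it Proof of Theorem~\ref{khintchine}.} Put $X=x(1/p)$. For the first
inequality, fix $D$. Let $w_k$ solve
$(\mu_kA)^{2\g}w_k+w_k(\nu_kB)^{2\g}=x_k$, and set $v_k=(\mu_kA)^\g w_k$ and
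$u_k=w_k(\nu_kB)^\g$. By (\ref{shift}) and orthonormality,
\[
 X=\wh A^\g\,v(1/2)+u(1/2)\,\wh B^\g,\qquad
 \|v(1/2)\|_2^2+\|u(1/2)\|_2^2=Q_D(x).
\]
The H\"older and Cauchy--Schwarz inequalities give
\[
 \|X\|_p\le\big((\Tr A)^{2\g}+(\Tr B)^{2\g}\big)^{1/2}Q_D(x)^{1/2}
 \le2^{1/p'}Q_D(x)^{1/2}.
\]

For the second inequality, given $D\in\D_n$, define $y=y_D$ by
\begin{equation}\label{sylvester}
 \mu_kA\,y_k+y_k\,\nu_kB=(\mu_kA)^{1/p'}x_k+x_k(\nu_kB)^{1/p'} .
\end{equation}
The left side is an invertible linear function of $y_k$, with eigenvalues
$\mu_ka_i+\nu_kb_j>0$. So $y_D$ is well defined and continuous in $D$. By
(\ref{shift}), $Y=y(0)$ satisfies
$\wh AY+Y\wh B=\wh A^{1/p'}X+X\wh B^{1/p'}$, whence
\begin{equation}\label{holder}
 \|\wh AY+Y\wh B\|_1\le\big((\Tr A)^{1/p'}+(\Tr B)^{1/p'}\big)\|X\|_p
 \le2^{1/p}\|X\|_p .
\end{equation}
Now write $s=\mu_ka_i$ and $t=\nu_kb_j$. Since $2/p'+2\g=1$, expanding the
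product shows that $(s^{1/p'}+t^{1/p'})^2(s^{2\g}+t^{2\g})\ge s+t$. Thus
(\ref{sylvester}) gives
\begin{equation}\label{second}
 \Tr(D\,G(y))=\sum_{k,i,j}(s+t)|(y_k)_{ij}|^2
 =\sum_{k,i,j}\frac{(s^{1/p'}+t^{1/p'})^2}{s+t}\,|(x_k)_{ij}|^2\ge Q_D(x).
\end{equation}
Choose $D$ by Lemma~\ref{fixed} applied to $\Gamma(D)=G(y_D)$. Then
(\ref{second}), Lemma~\ref{moments} and (\ref{holder}) yield
\[
 |||x|||^2\le\Tr(D\,G(y))\le\frac2{1-\e}\,\|\wh AY+Y\wh B\|_1^2
 \le\frac{2^{1+2/p}}{1-\e}\,\|X\|_p^2 .
\]
Let $\e\to0$.\cqd

\noindent{\bf Remarks.} i) For $p=1$ the last inequality in (\ref{second}) gains
a factor $4$. The two constants become $1$ and $\sqrt2$, as in \cite{hm}.

ii) Theorem~\ref{khintchine} has matrix coefficients, which by (b) is all that
the embeddings require. The inequalities stated in \cite{xu} allow coefficients
in any $L_p$-space and come with a complementation statement. We neither prove
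nor use these additional assertions.

\section{The embedding theorems}

We call an algebra hyperfinite if it is generated by an upward directed family
of finite dimensional subalgebras. Such an algebra is injective, and hence QWEP.
The tensor product of any family of matrix algebras with respect to a product
state, faithful or not, is a hyperfinite factor. For countably many copies of
$M_2$ with density ${\rm diag}(1/3,2/3)$ it is a Powers factor, which is of type
III. See \cite{tak} for these facts.

\begin{thm}\label{embed qs}
Let $1\le p<2$, let $H,K$ be Hilbert spaces, and let $E$ be a quotient of a
subspace of $H_p^c\op_pK_p^r$. There are a hyperfinite (hence QWEP) type III
factor $M$ and an embedding $J:E\to L_p(M)$ with
$\|J\|_{cb}\,\|J^{-1}\|_{cb}\le3$. If $H$ and $K$ are separable, so is $M_*$.
\end{thm}

\pf It suffices to embed a quotient $Z$ of $H_p^c\op_pK_p^r$. Apply
Corollary~\ref{diagonal} with $\lambda=9/8$. Let $(M,\varphi)$ be the tensor
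product of the algebras $(M_2,\Tr(\rho_k\,\cdot))$, $k\in\Lambda$, and of the
Powers factor above. The last factor serves only to make $M$ of type III. If $H$
and $K$ are separable, $\Lambda$ is countable and $M_*$ is separable.

Identify $\varphi$ with its density in $L_1(M)$. Let $g_k\in M$ be $e_{12}$
placed in the $k$th factor, and define
\[
 Jz_k=\frac{\varphi^{1/p}g_k+g_k\,\varphi^{1/p}}{\mu_k^{1/p}+\nu_k^{1/p}}
 \in L_p(M).
\]
Take $m$ indices in $\Lambda$ and label them $1,\dots,m$. Splitting off these
factors gives $M=M_{2^m}\ot M_0$ and $\varphi=\rho\ot\varphi_0$, with
$\varphi_0$ a normal state on $M_0$. By (\ref{shift}),
$Jz_k=g_k(1/p)\ot\varphi_0^{1/p}$ for $k\le m$. Since
$\|\varphi_0^{1/p}\|_p=1$, we get for $x_k\in M_n$
\[
 \Big\|\sum_{k\le m}x_k\ot Jz_k\Big\|_{L_p(M_n\ot M)}=\|x(1/p)\|_p .
\]
The $z_k$ span a dense subspace of $Z$. So Theorem~\ref{khintchine},
Corollary~\ref{diagonal}, (b) and (c) show that $J$ extends to $Z$ with
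$\|J\|_{cb}\le2^{1/p'}$ and $\|J^{-1}\|_{cb}\le2^{1/2+1/p}\sqrt\lambda$. The
product of these bounds is $\sqrt{8\lambda}=3$.\cqd

Together with Theorem~\ref{Cq qs}, this proves the following.

\begin{thm}\label{embed Cq}
For $1\le p<q\le2$, each of $C_q$ and $R_q$ is $3$-completely isomorphic to a
subspace of $L_p(M)$ for a hyperfinite (hence QWEP) type III factor $M$ with
separable predual.
\end{thm}

We end with the semifinite case. Its proof uses only Lemma~\ref{Cq norm} and the
basic properties of generalized singular values \cite{fk}.

\begin{thm}\label{semifinite}
If $1\le p<q\le2$ and $M$ is semifinite, then $L_p(M)$ contains no completely
isomorphic copy of $C_q$ or of $R_q$.
\end{thm}

\pf We treat $C_q$; for $R_q$ exchange $\alpha$ and $\beta$. Let $\tau$ be a
normal semifinite faithful trace on $M$. Suppose that $J:C_q\to L_p(M,\tau)$ is
an embedding with $\|J\|_{cb}\le1$ and $\delta=\|J^{-1}\|_{cb}^{-p}>0$.
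Rectangular matrices will be completed by zeros, and $\|x\|$ denotes the norm in
$S_p[C_q]$. For a finite matrix $x$ over $C_q$, let $f_x(t)$, $t>0$, be the
$p$th power of the singular value function of $({\rm id}\ot J)x$ with respect to
$\Tr\ot\tau$. Then
\[
 \delta\|x\|^p\le\int_0^\infty f_x\le\|x\|^p,\qquad
 f_{I_m\ot x}(t)=f_x(t/m),\qquad
 f_{x'}\le f_x\ \text{ if $x'$ is a submatrix of $x$}.
\]

Let $c_n$ be the $n\times1$ matrix whose entries are the first $n$ basis vectors
of $\ell_2$, and let $u_n=n^{-\alpha-1/2}c_n$. As an operator into $\com^n$,
$c_n$ is a coisometry. So if $c_n=ayb$, H\"older's inequality gives
$n^{\alpha+1/2}\le\|a\|_{1/\alpha}\|y\|_2\|b\|_\infty$. Hence $\|u_n\|\ge1$ by
Lemma~\ref{Cq norm}. Put $f_n=f_{u_n}$ and $h_n(t)=nf_n(nt)$. Then
$\int f_n\ge\delta$, and we claim that for all $n_1,\dots,n_L$
\begin{equation}\label{tests}
 \int_0^\infty\max_{l\le L}f_{n_l}\le L^{p(\alpha+1/2)},\qquad
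 \int_0^\infty\max_{l\le L}h_{n_l}\le L^{p(\beta+1/2)} .
\end{equation}

For the first bound, stack the $u_{n_l}$ into one column $x$. Then $x=ay$, where
$a=\bigoplus_ln_l^{-\alpha}I_{n_l}$ and $y$ is the stack of the
$n_l^{-1/2}c_{n_l}$. By Lemma~\ref{Cq norm}, $\|x\|\le L^{\alpha}L^{1/2}$, and
$f_x\ge f_{n_l}$ for every $l$.

For the second, let $N=n_1\cdots n_L$ and $m_l=N/n_l$. Place the $N\times m_l$
matrices $v_l=m_l^{-1/p}I_{m_l}\ot u_{n_l}$ side by side to form $x$. Since
$1/p=\alpha+\beta+1/2$, we have $x=ayb$, where $a=N^{-\alpha}I_N$,
$b=\bigoplus_lm_l^{-\beta}I_{m_l}$, and $y$ consists of the blocks
$N^{-1/2}I_{m_l}\ot c_{n_l}$. Thus $\|x\|\le L^{1/2}L^{\beta}$, while
$f_x(t)\ge f_{v_l}(t)=N^{-1}h_{n_l}(t/N)$ for every $l$. This proves
(\ref{tests}).

We now choose the $n_l$ inductively. Let $\Phi=\max_{l<L}f_{n_l}$ and
$\Psi=\max_{l<L}h_{n_l}$, with $\Phi=\Psi=0$ if $L=1$. Both are integrable. Put
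$\Psi_n(t)=n^{-1}\Psi(t/n)$. After a change of variable, we see that the choice
$n_L=n$ increases the sum of the two integrals in (\ref{tests}) by
\[
 \int_0^\infty(f_n-\Phi)_++\int_0^\infty(f_n-\Psi_n)_+
 \ge\int_0^\infty f_n-\int_0^\infty\min(\Phi,\Psi_n)
 \ge\delta-\int_{\sqrt n}^\infty\Phi-\int_0^{1/\sqrt n}\Psi .
\]
This is at least $\delta/2$ when $n$ is large. Hence
$L\delta/2\le L^{p(\alpha+1/2)}+L^{p(\beta+1/2)}$ for every $L$. But
$\alpha,\beta<\g$, so both exponents are less than $1$, a contradiction.\cqd

\end{document}
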